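\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\title{An exponential gap for privileged users\\ in zero-error transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon capacity $c(G)$ of a graph $G$ is the effective alphabet size, in zero-error transmission, of a channel whose confusable pairs of letters are the edges of $G$. Senders who pool their channels obtain the disjoint union of their graphs. Alon and Lubetzky showed that for every monotone family of privileged groups among $t$ senders, the channels can be chosen so that each unprivileged group has capacity at most $k$, while each privileged group has capacity $k^{\Omega(\log k/\log\log k)}$.

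We replace this quasi-polynomial gap by one which is exponential in a power of $k$, for every such family. In our construction an unprivileged group $X$ has capacity exactly $|X|k$, and so gains nothing beyond the sum of its members' capacities. Every privileged group has capacity at least $\exp(k^{1/(d+1)-o(1)})$, where $d$ bounds the number of maximal unprivileged groups containing any one sender. The main step is an economical covering of the nonzero vertices of the cube by hyperplanes over several composite moduli with no common prime factor.
\end{abstract}

\section{Introduction}\label{sec-1}

For the purpose of zero-error transmission, a noisy channel is described by its characteristic graph $G$. The vertices are the input letters, and two of them are adjacent if they may produce the same output. Words of length $\ell$ are the vertices of the strong power $G^\ell$, in which two distinct words are adjacent unless some coordinate holds two distinct nonadjacent letters. A zero-error code of length $\ell$ is thus an independent set of $G^\ell$. Writing $\alpha$ for the independence number, the Shannon capacity \cite{Shannon} of $G$ is
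\[
c(G)=\lim_{\ell\to\infty}\alpha(G^\ell)^{1/\ell}
    =\sup_{\ell}\alpha(G^\ell)^{1/\ell}~.
\]

Suppose that each sender $i\in[t]=\{1,\ldots,t\}$ owns a channel with graph $G_i$. If a group $X\subseteq[t]$ may send each letter through any one of its channels, and letters of different channels are never confused, then its graph is the disjoint union $\sum_{i\in X}G_i$. Shannon proved that the capacity of a disjoint union is at least the sum of the capacities, and conjectured that equality always holds. Alon \cite{Alon} refuted this with two graphs of capacity at most $k$ whose union has capacity $k^{\Omega(\log k/\log\log k)}$.

Alon and Lubetzky \cite{AL} showed that one can prescribe which groups enjoy such a gain. Given a family $\mathcal F$ of nonempty subsets of $[t]$, call $X$ \emph{privileged} if it contains some $F\in\mathcal F$. For fixed $t$ they constructed graphs $G_i$ on $n$ vertices such that $c(\sum_{i\in X}G_i)$ is at least $n^{1/|F|}$ if $X\supseteq F\in\mathcal F$, and at most $\exp((1+o(1))\sqrt{2\log n\log\log n})$ if $X$ is unprivileged. In terms of the low capacity $k$, the high capacity is again $k^{\Omega(\log k/\log\log k)}$. To our knowledge, no larger gap has been published for this problem.

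Among later related works, Keevash and Long \cite{KL} proved that two graphs of small normalized capacity $\log c(G)/\log|V(G)|$ cannot have a union whose normalized capacity is close to $1$. Chen, Chen, Liang, Mao and Zuoning \cite{Chen} used the method of \cite{AL} to separate the rates of short and long codes. Zeiss \cite{Zeiss} combined diagonal codes on many graphs with rank bounds over several fields in a study of categorical products.

We show that for every $\mathcal F$ the high capacity can be exponential in a power of the low one. Let $d=d(\mathcal F)$ be the least positive integer such that every sender belongs to at most $d$ maximal unprivileged sets. For example, if $\mathcal F$ consists of all the $h$-element subsets of $[t]$, where $2\le h\le t$, then $d=\binom{t-1}{h-2}$. In general $d\le\binom{t-1}{\lfloor (t-1)/2\rfloor}$ by Sperner's Theorem. Throughout the paper, the constants implied by $O$, $\Omega$ and $\Theta$ depend only on $t$. Our main result is proved in Section \ref{sec-2}.

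\begin{theorem}\label{thm-main}
Fix $t\ge2$ and a family $\mathcal F$ of nonempty subsets of $[t]$, and put $d=d(\mathcal F)$. For every large integer $k$ there are explicit graphs $G_1,\ldots,G_t$ such that every nonempty $X\subseteq[t]$ satisfies the following.
\begin{enumerate}
\item If $X$ is privileged, then
\[
c\Big(\sum_{i\in X}G_i\Big)\ge
\exp\left(\Omega\left(\Big(\frac{k}{\log^d k}\Big)^{1/(d+1)}\right)\right).
\]
\item If $X$ is unprivileged, then
$c(\sum_{i\in X}G_i)=\sum_{i\in X}c(G_i)=|X|k$.
\end{enumerate}
\end{theorem}

For instance, there are $t$ channels of capacity $k$ such that any $t-1$ of them together have capacity exactly $(t-1)k$, whereas all $t$ have capacity at least $\exp(k^{1/t-o(1)})$.

As in \cite{AL}, we attach a prime of size about $p$ to each maximal unprivileged set, and bound the capacity of that set by a rank modulo its prime. The graphs of \cite{Alon,AL} rest on the polynomials of Frankl and Wilson \cite{FW}, which are products of about $p$ linear factors. We devote a separate coordinate of the code to each factor, so that the ranks stay small. However, a coordinate must have small rank modulo all the primes of its sender at once. With $d$ primes this takes about $p^d$ coordinates, and so the messages must have many more than $p^d$ bits. Here lies the main difficulty. The argument of \cite{AL} needs the distance between two messages to be divisible by at most one of the primes, and this fails once distances are much larger than $p^2$. We handle a distance divisible by several primes by descending to a shortest dyadic block on which this happens. Some of the primes then examine that block, while the others examine one of its halves.

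The method also yields a trade-off for graphs with a given number of vertices, which is proved in Section \ref{sec-3}. The case $b=1$ recovers the bounds of \cite{AL} up to the constants in the exponents. As $b$ grows both capacities decrease, and the high one becomes a faster growing function of the low one.

\begin{proposition}\label{prop-tradeoff}
Let $t,\mathcal F,d$ be as in Theorem \ref{thm-main}. For every large $n$ and every real $b\ge1$ with $b^{d+1}\le\log n/(\log\log n)^3$, there are explicit graphs $G_1,\ldots,G_t$, on $n$ vertices each, such that $c(\sum_{i\in X}G_i)\ge n^{\Omega(1/b^d)}$ for every privileged $X$, and
\[
c\Big(\sum_{i\in X}G_i\Big)\le
\exp\left(O\left(\sqrt{\frac{\log n\log\log n}{b^{d+1}}}\right)\right)
\]
for every nonempty unprivileged $X$.
\end{proposition}

The second item of Theorem \ref{thm-main} meets Shannon's lower bound with equality. The first is optimal, apart from the power of $k$ in the exponent, among codes whose length is polynomial in $k$, as ours is. Indeed, color each pair of words in a code of length $\ell\ge2$ by a coordinate which separates them. The usual bound for multicolor Ramsey numbers gives $\alpha(G^\ell)^{1/\ell}\le\ell^{\alpha(G)}$, and this is $\exp(O(k\log k))$ when $\alpha(G)\le tk$ and $\ell=k^{O(1)}$. We do not know whether the power $1/(d+1)$ can be replaced by an absolute constant. Nor do we decide whether the capacity of a union is bounded by any function of the capacities of its parts, a problem which goes back to \cite{Alon}.

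\section{Graphs with exponential capacities for privileged unions}\label{sec-2}

The capacities of the unprivileged sets will be computed by the rank bound of Haemers, which we state in terms of vectors. We write $\langle u,w\rangle=\sum_j u_jw_j$.

\begin{definition}
A \textbf{representation} of dimension $k$ of a graph $G$ over a field $\mathbb K$ assigns to each vertex $v$ two vectors $u_v,w_v\in\mathbb K^k$, so that $\langle u_v,w_v\rangle=1$ for all $v$, and $\langle u_v,w_{v'}\rangle=0$ whenever $v,v'$ are distinct and nonadjacent.
\end{definition}

\begin{theorem}[\cite{Haemers}]\label{thm-haemers}
If $G$ has a representation of dimension $k$ over some field, then $c(G)\le k$.
\end{theorem}

Representations of several graphs over the \emph{same} field can be placed on disjoint sets of coordinates. This gives a representation of their disjoint union, whose dimension is the sum of the dimensions.

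For the lower bound we cover the nonzero points of $\{0,1\}^r$ by hyperplanes which miss the origin. Over a single field this takes $r$ hyperplanes, by a theorem of Alon and F\"uredi \cite{AF}. Two primes together can do better than one, a phenomenon exploited by Barrington, Beigel and Rudich \cite{BBR} in their polynomials for the OR function. The next lemma gives a saving for composite moduli, assuming only that no prime divides all of them. Theorem \ref{thm-main} uses the case $a=1$, and higher degrees are needed in Section \ref{sec-3}.

\begin{lemma}\label{lem-cover}
Let $p\ge2$ be real, and let $Q$ be a set of $m$ primes in $[p,2p]$. Let $(A_i)_{i\in X}$ be a nonempty collection of subsets of $Q$ with $1\le|A_i|\le d$ and $\bigcap_{i\in X}A_i=\emptyset$, and put $P_i=\prod_{q\in A_i}q$. Let $r\ge2$ be a power of $2$, and let $1\le a\le p$ be an integer.

Then there are indices $i_1,\ldots,i_\ell\in X$ and polynomials $f_s\in\mathbb Z_{P_{i_s}}[z_1,\ldots,z_r]$, $s\in[\ell]$, of degree at most $a$ and with $f_s(0)=1$, such that every nonzero $z\in\{0,1\}^r$ is a zero of some $f_s$, and
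\begin{equation}\label{eq-length}
\ell\le\Big(\frac{3p}{a}\Big)^d+m+
m4^m\,\frac{r}{pa}\Big(2+\frac{\log_2 r}{a}\Big)~.
\end{equation}
\end{lemma}

\begin{proof}[Proof of lemma]
A \emph{test} for $i\in X$ is a choice, for each $q\in A_i$, of a polynomial over $\mathbb Z_q$ with degree at most $a$ and constant term $1$. The test \emph{catches} $z$ if all of these polynomials vanish at $z$. Applying the Chinese Remainder Theorem to each coefficient, we may merge them into one polynomial over $\mathbb Z_{P_i}$. It has degree at most $a$ and constant term $1$, and it vanishes at every point caught by the test. It therefore suffices to catch all the nonzero points of the cube by few tests.

For $I\subseteq[r]$ write $z(I)=\sum_{j\in I}z_j$. All our polynomials will have the form
\[
g_{I,W}(z)=\prod_{w\in W}\big(1-w^{-1}z(I)\big)~,
\]
where $W$ is a set of at most $a$ integers. This polynomial is defined over $\mathbb Z_q$ provided that $q$ divides no member of $W$. It then vanishes whenever $z(I)$ is congruent modulo $q$ to a member of $W$.

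The \emph{dyadic intervals} are $[r]$, its two halves, their halves, and so on down to the singletons. For a positive integer $w$, let $D(w)$ be the set of primes in $Q$ which divide $w$. We fix the following objects.
\begin{itemize}
\item For each $q\in Q$, an index $i(q)\in X$ with $q\notin A_{i(q)}$. It exists since $\bigcap_{i\in X}A_i=\emptyset$.
\item For each $q\in Q$, a partition $\mathcal B_q$ of $\{1,\ldots,q-1\}$ into $\lceil(q-1)/a\rceil\le3p/a$ sets of size at most $a$.
\item For each dyadic interval $I$ and each nonempty $D\subseteq Q$, a partition $\mathcal W(I,D)$ of the set $\{1\le w\le|I|:D(w)=D\}$ into as few sets of size at most $a$ as possible.
\end{itemize}
The integers in the last item are multiples of $\prod_{q\in D}q\ge p^{|D|}$. Hence
\begin{equation}\label{eq-W}
|\mathcal W(I,D)|\le1+\frac{|I|}{ap^{|D|}}~,
\qquad\text{and}\qquad
\mathcal W(I,D)=\emptyset\ \text{ if }|I|<p^{|D|}~.
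\end{equation}

We use three kinds of tests.
\begin{enumerate}
\item[(i)] Fix one index $i_0\in X$. For every choice of sets $B_q\in\mathcal B_q$, $q\in A_{i_0}$, take the test for $i_0$ which assigns $g_{[r],B_q}$ to $q$.
\item[(ii)] For every $q_0\in Q$ and every $W\in\mathcal W([r],\{q_0\})$, take the test for $i(q_0)$ which assigns $g_{[r],W}$ to every $q\in A_{i(q_0)}$.
\item[(iii)] Choose a set $D\subseteq Q$ with $|D|\ge2$, a prime $q_0\in D$, a dyadic interval $I$, a set $W\in\mathcal W(I,D)$, a half $J$ of $I$, and sets $B_q\in\mathcal B_q$ for $q\in A_{i(q_0)}\cap D$. For every such choice, take the test for $i(q_0)$ which assigns to $q\in A_{i(q_0)}$ the polynomial
\[
\begin{cases}
g_{I,W}&\text{if }q\notin D,\\
g_{J,B_q}&\text{if }q\in D.
\end{cases}
\]
\end{enumerate}
Each polynomial is defined over the required field. Indeed, $q$ divides no member of $B_q$. In (ii) the members of $W$ are divisible by no prime of $Q$ other than $q_0$, which lies outside $A_{i(q_0)}$. In (iii) they are divisible by no prime of $Q\setminus D$.

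Let $z\in\{0,1\}^r$ be nonzero, so that $z([r])>0$. If $D(z([r]))$ is empty, then $z$ is caught by the test of kind (i) in which each $B_q$ contains the residue of $z([r])$ modulo $q$. If $D(z([r]))=\{q_0\}$, then $z$ is caught by the test of kind (ii) whose set $W$ contains $z([r])$.

In the remaining case, let $I$ be a shortest dyadic interval satisfying
\[
z(I)>0\qquad\text{and}\qquad|D(z(I))|\ge2~,
\]
and put $D=D(z(I))$. Since $z(I)>1$, the interval $I$ is not a singleton, and it has a half $J$ with $z(J)>0$. By the minimality of $I$, at most one prime of $Q$ divides $z(J)$. We can therefore pick $q_0\in D$ with
\[
D\cap D(z(J))\subseteq\{q_0\}~.
\]
As $q_0\notin A_{i(q_0)}$, no prime $q\in A_{i(q_0)}\cap D$ divides $z(J)$. For each such $q$, let $B_q\in\mathcal B_q$ contain the residue of $z(J)$ modulo $q$. Let $W\in\mathcal W(I,D)$ contain $z(I)$. The test of kind (iii) given by these choices catches $z$.

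It remains to count the tests. There are at most $(3p/a)^d$ of kind (i), and by \eqref{eq-W} at most $m(1+r/(pa))$ of kind (ii). For kind (iii), fix $D$ and $q_0$, and let $j=|D|\ge2$. There are at most $2r/p^j$ dyadic intervals of length at least $p^j$, and their total length is at most $r\log_2r$. Thus \eqref{eq-W} bounds the number of pairs $(I,W)$ by
\[
\frac{r}{p^j}\Big(2+\frac{\log_2r}{a}\Big)~.
\]
There are two choices for $J$. Since $A_{i(q_0)}\cap D\subseteq D\setminus\{q_0\}$, the sets $B_q$ can be chosen in at most
$(3p/a)^{j-1}\le3^{j-1}p^{j-1}/a$ ways. Summing over $D$ and $q_0$, and using $\sum_j j\binom mj3^{j-1}=m4^{m-1}$, we find that there are at most
\[
2m4^{m-1}\,\frac{r}{pa}\Big(2+\frac{\log_2r}{a}\Big)
\]
tests of kind (iii). The three estimates together give \eqref{eq-length}.
\end{proof}

\begin{proof}[\textbf{\em Proof of Theorem \ref{thm-main}}]
Let $r$ be the largest power of $2$ with $r+1\le k$, and put
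\[
p=(r\log r)^{1/(d+1)}~.
\]
Let $\mathcal Y$ be the family of maximal unprivileged sets, and let $m=|\mathcal Y|\le2^t$. For large $k$, the Prime Number Theorem supplies distinct primes $p_Y\in[p,2p]$, $Y\in\mathcal Y$. Following \cite{AL}, define
\begin{equation}\label{eq-Ai}
A_i=\{p_Y:i\in Y\in\mathcal Y\}~,\qquad P_i=\prod_{q\in A_i}q~.
\end{equation}
Then $|A_i|\le d$. A nonempty set $X$ is unprivileged iff it lies in some $Y\in\mathcal Y$, that is, iff $\bigcap_{i\in X}A_i\ne\emptyset$.

If $A_i=\emptyset$, then every set containing $i$ is privileged. For such $i$ we let $G_i$ be the edgeless graph on $2^k$ vertices, which settles all these sets. From now on we consider only senders with $A_i\ne\emptyset$.

The vertex set of $G_i$ is
\[
\big\{(u,w)\in\mathbb Z_{P_i}^k\times\mathbb Z_{P_i}^k:
\langle u,w\rangle=1\big\}~,
\]
and two distinct vertices $(u,w)$ and $(u',w')$ are \emph{nonadjacent} iff
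\[
\langle u,w'\rangle=\langle u',w\rangle=0\quad\text{in }\mathbb Z_{P_i}~.
\]
Up to complementation, this is the analogue over $\mathbb Z_{P_i}$ of the universal graph for representations over a finite field, studied by Peeters \cite{Peeters}.

Suppose that $X$ is unprivileged, and take $q\in\bigcap_{i\in X}A_i$. For every $i\in X$, reducing the vectors modulo $q$ gives a representation of $G_i$ of dimension $k$ over $\mathbb Z_q$. By Theorem \ref{thm-haemers}, $c(G_i)\le k$ and $c(\sum_{i\in X}G_i)\le|X|k$. On the other hand, if $e_1,\ldots,e_k$ is the standard basis, then the $k$ vertices $(e_j,e_j)$ are independent in $G_i$. Both inequalities are therefore equalities.

Now suppose that $X$ is privileged, so that $\bigcap_{i\in X}A_i=\emptyset$. Lemma \ref{lem-cover} with $a=1$ provides indices $i_s\in X$ and affine polynomials
\[
f_s(z)=1+\sum_{j=1}^r\beta_{sj}z_j
\quad\text{over }\mathbb Z_{P_{i_s}}~,\qquad s\in[\ell]~,
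\]
where, by the choice of $p$,
\[
\ell=O\Big(p^d+\frac{r\log r}{p}\Big)
    =O\big((r\log r)^{d/(d+1)}\big)~.
\]
For $x\in\{0,1\}^r$ and $s\in[\ell]$, define two vectors in $\mathbb Z_{P_{i_s}}^k$ by
\begin{align*}
u_s(x)&=\big(f_s(x),\,\beta_{s1}(1-2x_1),\ldots,
              \beta_{sr}(1-2x_r),\,0,\ldots,0\big)~,\\
w_s(x)&=(1,\,x_1,\ldots,x_r,\,0,\ldots,0)~.
\end{align*}
Let $x\oplus y\in\{0,1\}^r$ be the vector with coordinates $x_j+y_j-2x_jy_j$, which marks the positions where $x$ and $y$ differ. Then
\begin{equation}\label{eq-inner}
\langle u_s(x),w_s(y)\rangle
=1+\sum_{j=1}^r\beta_{sj}(x_j+y_j-2x_jy_j)
=f_s(x\oplus y)~.
\end{equation}
Taking $y=x$ shows that $v_s(x)=(u_s(x),w_s(x))$ is a vertex of $G_{i_s}$. We encode $x$ by the word $(v_1(x),\ldots,v_\ell(x))$.

If $x\ne y$, then $f_s(x\oplus y)=0$ for some $s$. By \eqref{eq-inner}, both $\langle u_s(x),w_s(y)\rangle$ and $\langle u_s(y),w_s(x)\rangle$ vanish, and hence $v_s(x)$ and $v_s(y)$ are distinct and nonadjacent. The $2^r$ words thus form an independent set in $(\sum_{i\in X}G_i)^\ell$, and
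\[
c\Big(\sum_{i\in X}G_i\Big)\ge2^{r/\ell}
=\exp\left(\Omega\left(\Big(\frac{r}{\log^d r}\Big)^{1/(d+1)}\right)\right).
\]
Since $r=\Theta(k)$, this completes the proof.
\end{proof}

\section{A trade-off for graphs on $n$ vertices}\label{sec-3}

\begin{proof}[\textbf{\em Proof of Proposition \ref{prop-tradeoff}}]
Let $r$ be the largest power of $2$ with $r^{2r}\le n$. Then $r\log r=\Theta(\log n)$ and $\log r=\Theta(\log\log n)$, so the assumption on $b$ gives $r/b^{d+1}=\Omega(\log^2r)$. Put
\[
a=\Big\lceil\sqrt{r/b^{d+1}}\,\Big\rceil~,\qquad p=ab~.
\]
We have $p\ge a=\Omega(\log r)$ and $r/(pa)\le b^d$. In particular, for large $n$ we can choose distinct primes $p_Y\in[p,2p]$ for the maximal unprivileged sets $Y$, and define $A_i$ and $P_i$ by \eqref{eq-Ai}. A sender with $A_i=\emptyset$ receives the edgeless graph on $n$ vertices. As before, this settles every set containing that sender.

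Apply Lemma \ref{lem-cover} to each of the remaining privileged sets $X$. By \eqref{eq-length}, it yields a list of $O(b^d)$ pairs $(i_s,f_s)$. Let $\mathcal L_i$ be the set of polynomials paired with $i$ in at least one of these lists. There are at most $2^t$ lists, and so $|\mathcal L_i|=O(b^d)=O(r)$.

For $x,y\in[r]^r$, let $z(x,y)\in\{0,1\}^r$ mark the positions where $x$ and $y$ differ. For $f\in\mathcal L_i$, let $H_f$ be the graph on $[r]^r$ in which distinct $x,y$ are nonadjacent iff $f(z(x,y))=0$ in $\mathbb Z_{P_i}$. The graphs $H_f$, $f\in\mathcal L_i$, have $O(r^{r+1})$ vertices in total, which is less than $n$ for large $n$. Let $G_i$ be their disjoint union together with one complete graph, whose size brings the number of vertices to $n$.

If $X$ is privileged and its list is $(i_1,f_1),\ldots,(i_\ell,f_\ell)$, encode $x\in[r]^r$ by the word whose $s$-th letter is the copy of $x$ in the part $H_{f_s}$ of $G_{i_s}$. For $x\ne y$, some $f_s$ vanishes at $z(x,y)$, so these words form an independent set. Consequently,
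\[
c\Big(\sum_{i\in X}G_i\Big)\ge r^{r/\ell}=n^{\Omega(1/b^d)}~.
\]

If $X$ is nonempty and unprivileged, take $q\in\bigcap_{i\in X}A_i$. For $i\in X$ and $f\in\mathcal L_i$, consider the matrix over $\mathbb Z_q$ whose $(x,y)$ entry is $f(z(x,y))$. Its diagonal entries are $1$, and it vanishes at every pair of distinct nonadjacent vertices of $H_f$. The polynomial $f$ has at most $(r+1)^a$ monomials. Each monomial involves at most $a$ coordinates of $x$, so its matrix has at most $r^a$ distinct rows. The whole matrix therefore has rank at most $(r+1)^{2a}$, and factoring it gives a representation of $H_f$ over $\mathbb Z_q$ of at most this dimension. A complete graph has a representation of dimension $1$. Theorem \ref{thm-haemers} now yields
\[
c\Big(\sum_{i\in X}G_i\Big)
\le\sum_{i\in X}\big(1+|\mathcal L_i|(r+1)^{2a}\big)
=\exp(O(a\log r))~.
\]
Finally, $a\log r=O(\sqrt{r\log^2r/b^{d+1}})=O(\sqrt{\log n\log\log n/b^{d+1}})$, as required.
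\end{proof}

\end{document}
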